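\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\UHP}{\mathfrak{H}}
\newcommand{\OK}{\mathfrak{o}_K}
\newcommand{\DK}{\mathfrak{d}_K}
\newcommand{\SL}{\mathsf{SL}_2}
\newcommand{\MF}{\mathfrak{M}}
\newcommand{\Plus}{\MF_{k-1}^+(DN,\chi)}
\newcommand{\Jac}{\mathfrak{J}_{k,1}^*(N)}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\epx}[1]{\mathsf{e}\left[#1\right]}
\newcommand{\cc}[1]{\overline{#1}}
\newcommand{\Matx}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
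\renewcommand{\theta}{\vartheta}
\renewcommand{\phi}{\varphi}

\title[Plus forms and Hermitian Jacobi forms]{Plus forms and Hermitian Jacobi forms of general level: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be an imaginary quadratic field with discriminant $-D$ and character $\chi$, and let $N$ be prime to $D$. A theorem of Vu, due to Krieg when $N=1$, identifies the special Hermitian Jacobi forms of level $N$ with the plus forms of level $DN$ and nebentypus $\chi$. We give a short proof of this theorem, with its explicit formulas, for all $D$ and $N$. The only input is the classical transformation law of theta functions. In place of Hecke operators and identities between Gauss and Sali\'e sums, we use one elementary lemma on representations of $\SL(\Z/D\Z)$.
\end{abstract}

\maketitle

\section{Introduction}

In its classical construction, the Saito--Kurokawa lift reaches Siegel modular forms by way of an isomorphism between Kohnen's plus space and the Jacobi forms of index one (Eichler--Zagier \cite{EZ}, \S\S5--6). The Hermitian Maa\ss\ lift, whose values are Hermitian modular forms of degree 2 over $K=\Q(\sqrt{-D})$, is built in the same way. It is a composition
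\begin{equation}\label{eq:chain}
\Plus\longrightarrow\Jac\longrightarrow\MF_{k,2}(N)
\end{equation}
leading from plus forms through special Hermitian Jacobi forms to Hermitian modular forms. For $N=1$ these maps are due to Kojima \cite{Kojima} when $K=\Q(i)$ and to Krieg \cite{Krieg} in general. With $p$-adic families in view, Berger and Klosin \cite{BK} constructed the second map at level $N$, and the first on certain oldforms. Vu \cite{Vu} then proved that the first map exists and is an isomorphism whenever $(D,N)=1$.

The difficulty is to show that the series attached to a plus form is invariant under $\Gamma_0(N)$. Extending Krieg's method, Vu describes plus forms as eigenvectors of products of Hecke and Atkin--Lehner operators, and computes from this how each piece of their Fourier expansion transforms. The problem becomes an identity between exponential sums. That identity is checked with Gauss and Sali\'e sums, and even $D$ requires a long further analysis.

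There is closely related work on vector-valued modular forms. Bruinier and Bundschuh \cite{BB} treat prime discriminants, starting from Krieg's idea. Zhang \cite{Zhang}, building on Scheithauer \cite{Sch09,Sch15}, proves the analogue of the case $N=1$ for all real quadratic fields. He uses the same kind of eigenvector description, and evaluates an averaging map cusp by cusp from explicit formulas for the Weil representation; Str\"omberg \cite{Stromberg} extends such lifting maps. In half-integral weight, the plus space has been interpreted through local representation theory by Loke--Savin \cite{LS}, Hiraga--Ikeda \cite{HI} and Su \cite{Su}, and we owe our point of view to that circle of ideas. Recently Ibukiyama \cite{Ibukiyama} obtained the Siegel analogue of Vu's theorem in every degree and level, by means of generators and theta identities.

In this paper we prove Vu's theorem without computing how a plus form transforms. Let $G=\SL(\Z/D\Z)$ and $T=\sm{1&1\\0&1}$. The conditions defining a plus form make sense for a vector $x$ in any representation of $G$. We show that they force the span of the translates $xT^j$ to be stable under $G$. We then apply this to a \emph{pair} $x=(s,h)$, where $h$ is a rescaled plus form and $s$ is the sum of the standard basis vectors of the Weil representation. The translates of the pair span the graph of a linear map, and a map with stable graph is equivariant. This equivariance is the required invariance under $\Gamma_0(N)$. For prime $D$, the stability is a qualitative form of the known relation between $U_D$ and the Fricke involution on plus forms (cf.\ \cite{Krieg}, Section 5). Our point is that the qualitative form suffices, so no constants have to be evaluated or compared.

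Section~\ref{sec:jacobi} recalls Jacobi forms and their theta decomposition, and constructs the injection $\Jac\to\Plus$. Section~\ref{sec:plus} proves the stability statement. In section~\ref{sec:lift} we deduce the main result (Theorem~\ref{thm:main}). No result of \cite{Vu} is assumed.

\section{Plus forms and Hermitian Jacobi forms}\label{sec:jacobi}

Let $K\subset\C$ be an imaginary quadratic field of discriminant $-D$, with ring of integers $\OK$ and inverse different $\DK=\frac{1}{\sqrt{-D}}\OK$. The group $[\DK]:=\DK/\OK$ has order $D$, and for $u\in[\DK]$ the integer $D|u|^2$ is well defined modulo $D$. For a prime $p\mid D$, let $D_p$ be the exact power of $p$ in $D$. Thus $D_p=p$ for odd $p$, and $D_2\in\{4,8\}$. The character of $K$ factors as $\chi=\prod_{p\mid D}\chi_p$, with $\chi_p$ quadratic and primitive modulo $D_p$.

We fix positive integers $N$ and $k$ such that $(D,N)=1$ and $|\OK^\times|$ divides $k$. We write $\epx{x}=e^{2\pi ix}$, $T=\sm{1&1\\0&1}$ and $J=\sm{0&-1\\1&0}$. A matrix called $\sigma$ always has entries $\sm{a&b\\c&d}$. For $\det\sigma>0$ and a function $f$ on the upper half plane $\UHP$, put $(f|\sigma)(\tau):=(c\tau+d)^{1-k}f(\sigma\tau)$.

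\subsection{Plus forms}

Let
\[
a_D(\ell):=\#\{u\in[\DK] : D|u|^2\equiv-\ell \bmod D\}.
\]
The \emph{plus space} $\Plus$ consists of the forms $g=\sum_{\ell\ge0}a_\ell(g)\epx{\ell\tau}$ in $\MF_{k-1}(DN,\chi)$ such that $a_\ell(g)=0$ whenever $a_D(\ell)=0$. We need only one fact about $a_D$.

\begin{lm}\label{lm:missing}
For each prime $p\mid D$ there is an integer $n$ prime to $p$ such that $a_D(\ell)=0$ for all $\ell\equiv n\bmod D_p$.
\end{lm}

\begin{proof}
Each $D|u|^2$ is a norm from $\OK$, so it suffices to find a unit $-n$ modulo $D_p$ that is not congruent to a norm. For odd $p$, the norms $(x^2+Dy^2)/4$ are squares modulo $p$, and any non-residue will do. For $p=2$ the norms are $x^2+\frac D4y^2$. If $D_2=4$, then $\frac D4\equiv1\bmod4$, and they miss $3\bmod4$. If $D_2=8$, then $\frac D4\equiv\pm2\bmod8$, and they miss $5\bmod8$.
\end{proof}

\subsection{Hermitian Jacobi forms}

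For $\phi:\UHP\times\C^2\to\C$ and $\sigma\in\SL(\Z)$, put
\[
(\phi|_{k,1}\sigma)(\tau,z,w):=(c\tau+d)^{-k}\,\epx{\frac{-czw}{c\tau+d}}
\phi\left(\sigma\tau,\frac z{c\tau+d},\frac w{c\tau+d}\right).
\]

\begin{defn}\label{def:jacobi}
A holomorphic $\phi$ is a \emph{Hermitian Jacobi form} of weight $k$, index $1$ and level $N$ if
\begin{enumerate}
\item $\phi|_{k,1}\sigma=\phi$ for all $\sigma\in\Gamma_0(N)$;
\item for all $\epsilon\in\OK^\times$ and $\lambda,\mu\in\OK$,
\[
\phi(\tau,z,w)=\phi(\tau,\epsilon z,\cc\epsilon w)
=\epx{|\lambda|^2\tau+\cc\lambda z+\lambda w}\phi(\tau,z+\lambda\tau+\mu,w+\cc\lambda\tau+\cc\mu);
\]
\item for every $\sigma\in\SL(\Z)$ there is an integer $\nu\ge1$, equal to $1$ when $\sigma=I_2$, with
\[
\phi|_{k,1}\sigma=\sum_{t\in\DK}\ \sum_{n\in\frac1\nu\Z,\ n\ge|t|^2}c^\sigma_\phi(n,t)\,\epx{n\tau+\cc tz+tw}.
\]
\end{enumerate}
It is \emph{special} if $c^{I_2}_\phi(n,t)$ is a function of $n-|t|^2$. The special forms make up the space $\Jac$.
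\end{defn}

\subsection{Theta decomposition}

For $u\in[\DK]$, let
\[
\theta_u(\tau,z,w):=\sum_{t\in u+\OK}\epx{|t|^2\tau+\cc tz+tw}.
\]
The coefficient of $\epx{\cc tz+tw}$ in a sum $\sum_uF_u(\tau)\theta_u$ is $F_{t+\OK}(\tau)\epx{|t|^2\tau}$, so such a sum determines the $F_u$. For $\phi\in\Jac$, write $c^{I_2}_\phi(n,t)=\alpha(D(n-|t|^2))$, and set $\alpha(\ell)=0$ if $a_D(\ell)=0$. Regrouping the Fourier series gives
\begin{equation}\label{eq:decomp}
\phi=\sum_{u\in[\DK]}f_u\theta_u,\qquad
f_u(\tau)=\sum_{\substack{\ell\ge0\\ \ell\equiv-D|u|^2\bmod D}}\alpha(\ell)\,\epx{\frac{\ell\tau}D}.
\end{equation}

We quote the classical transformation law of theta functions (\cite{Shintani}, Proposition 1.6; see also \cite{Krieg}, Section 4, and \cite{Sch09}, Proposition 4.5). There is a matrix representation $M$ of $\SL(\Z)$ such that $\theta_u|_{1,1}\sigma=\sum_vM_{u,v}(\sigma)\theta_v$, and
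\begin{equation}\label{eq:theta}
M_{u,v}(J)=\frac{-i}{\sqrt D}\,\epx{-u\cc v-\cc uv},\qquad
M_{u,v}(\sigma)=\chi(d)\,\epx{ab|u|^2}\delta_{au,v}\quad\text{for }\sigma\in\Gamma_0(D).
\end{equation}
It is unitary because $M(J)$ and $M(T)$ are, and it is trivial on $\Gamma(D)$.

Put $G:=\SL(\Z/D\Z)$. By a \emph{$G$-module} we mean a complex vector space with a linear right action of $G$. Two of them concern us.

The first is the Weil representation $E$. It has an orthonormal basis $(\ee_u)_{u\in[\DK]}$ and the unitary action $\ee_u\sigma:=\sum_v\cc{M_{u,v}(\sigma)}\,\ee_v$. With $s:=\sum_u\ee_u$, formula \eqref{eq:theta} gives
\begin{equation}\label{eq:weil}
\ee_uT=\epx{-|u|^2}\ee_u,\qquad \ee_0J=\frac i{\sqrt D}\,s,\qquad \ee_0\Matx{a&b\\0&d}=\chi(d)\,\ee_0 .
\end{equation}

The second is the space $V$ of holomorphic modular forms of weight $k-1$ on $\Gamma_0(N)\cap\Gamma(D)$. Since $(D,N)=1$, reduction $\Gamma_0(N)\to G$ is surjective, and its kernel is $\Gamma_0(N)\cap\Gamma(D)$. An element of $G$ therefore acts on $V$ by $f\mapsto f|\sigma$, where $\sigma$ is any lift of it \emph{to $\Gamma_0(N)$}.

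\begin{lm}\label{lm:criterion}
Let $\alpha:\Z_{\ge0}\to\C$ be any function for which the series $f_u$ in \eqref{eq:decomp} converge on $\UHP$. Then $\phi=\sum_uf_u\theta_u$ lies in $\Jac$ if and only if all $f_u$ lie in $V$ and the map $E\to V$, $\ee_u\mapsto f_u$, is $G$-linear.
\end{lm}

\begin{proof}
By its shape, $\phi$ has an expansion as in (iii) for $\sigma=I_2$, with coefficients depending only on $n-|t|^2$. Condition (ii) is also automatic. Indeed, each $\theta_u$ satisfies the identity involving $\lambda,\mu$, while $\theta_u(\tau,\epsilon z,\cc\epsilon w)=\theta_{\cc\epsilon u}(\tau,z,w)$ and $f_{\cc\epsilon u}=f_u$. For $\sigma\in\SL(\Z)$ we have
\begin{equation}\label{eq:slash}
\phi|_{k,1}\sigma=\sum_v\Big(\sum_uM_{u,v}(\sigma)\,f_u|\sigma\Big)\theta_v .
\end{equation}
As $M(\sigma)$ is unitary, (i) is equivalent to
\[
f_u|\sigma=\sum_v\cc{M_{u,v}(\sigma)}\,f_v\qquad\text{for all }u\in[\DK],\ \sigma\in\Gamma_0(N).
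\]
This says that the $f_u$ are invariant under $\Gamma_0(N)\cap\Gamma(D)$ and that $\ee_u\mapsto f_u$ commutes with $G$. When it holds, $f_u|\sigma$ has period $DN$ for every $\sigma\in\SL(\Z)$, and (iii) says that the inner sums in \eqref{eq:slash} contain no negative power of $\epx{\tau/DN}$. Since $M(\sigma)$ is invertible, this means that the $f_u$ are holomorphic at all cusps.
\end{proof}

\subsection{The injection $\Jac\to\Plus$}

Consider the following condition on a vector $x$ in a $G$-module:
\begin{equation}\label{eq:borel}
x\beta=\chi(a)\,x\qquad\text{for all }\beta=\Matx{a&0\\c&d}\in G.
\end{equation}
It holds for $s\in E$ by \eqref{eq:weil}, because $J\beta=\sm{d&-c\\0&a}J$. In $V$ we have
\begin{equation}\label{eq:rescale}
\{h\in V: h\text{ satisfies \eqref{eq:borel}}\}=\{g(\tau/D):g\in\MF_{k-1}(DN,\chi)\},
\end{equation}
because the conjugation $\sigma\mapsto\sm{a&b/D\\cD&d}$ carries $\{\sigma\in\Gamma_0(N):D\mid b\}$ onto $\Gamma_0(DN)$.

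The next proposition is due to Berger and Klosin \cite{BK} for prime $D$ and odd $N$, and to Vu \cite{Vu} in general. Choose $y\in\Z$ with $Ny\equiv-1\bmod D$, and let $W_D:=\sm{1&0\\N&1}\sm{D&y\\0&1}$.\footnote{In \cite{Vu} the congruence is printed as $y=N^{-1}\bmod D$, and the definition of the plus space is printed with $a_D(-\ell)$. Our signs are the ones required by formula \eqref{eq:coeff}, which is the same as in \cite{Vu}.}

\begin{prop}\label{prop:injection}
The map $\phi\mapsto f:=f_0|W_D$ is an injection $\Jac\to\Plus$, and in the notation of \eqref{eq:decomp},
\begin{equation}\label{eq:coeff}
a_\ell(f)=\frac{i\chi(N)}{\sqrt D}\,a_D(\ell)\,\alpha(\ell).
\end{equation}
\end{prop}

\begin{proof}
We have $W_D=\gamma\sm{D&0\\0&1}$, where $\gamma=\sm{1&y\\N&1+Ny}\in\Gamma_0(N)$ is congruent to $\sm{-y&1\\0&N}J$ modulo $D$. By \eqref{eq:weil}, $\ee_0\gamma=\frac{i\chi(N)}{\sqrt D}s$. Applying the $G$-linear map of Lemma~\ref{lm:criterion}, we find that
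\[
f(\tau/D)=(f_0|\gamma)(\tau)=\frac{i\chi(N)}{\sqrt D}\sum_uf_u(\tau),
\]
and that this element of $V$ satisfies \eqref{eq:borel}. Hence $f\in\MF_{k-1}(DN,\chi)$ by \eqref{eq:rescale}. Comparing coefficients gives \eqref{eq:coeff}, which shows that $f$ is a plus form and that it determines $\phi$.
\end{proof}

\section{Translates of plus vectors}\label{sec:plus}

Since $T^D=1$ in $G$, a vector $x$ in a $G$-module decomposes uniquely as
\[
x=\sum_{r\bmod D}x_r,\qquad x_rT=\epx{r/D}x_r .
\]
The components $x_r=\frac1D\sum_{j\bmod D}\epx{-rj/D}xT^j$ span the same space as the translates $xT^j$.

\begin{defn}
We call $x$ a \emph{plus vector} if it satisfies \eqref{eq:borel} and $x_r=0$ whenever $a_D(r)=0$.
\end{defn}

We show that the translates of a plus vector span a $G$-submodule, one prime at a time.

\begin{lm}\label{lm:local}
Let $m$ be an odd prime, $4$ or $8$, and let $\psi$ be a primitive quadratic character modulo $m$. Let $x$ be a vector in an $\SL(\Z/m\Z)$-module $R$ such that
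\[
x\Matx{a&0\\c&d}=\psi(a)\,x\quad\text{whenever }ad=1,
\qquad\text{and}\qquad
\sum_{j\bmod m}\zeta^j\,xT^{-j}=0
\]
for some primitive $m$-th root of unity $\zeta$. Then the span $X$ of the vectors $xT^j$ is stable under $\SL(\Z/m\Z)$.
\end{lm}

\begin{proof}
Let $p$ be the prime dividing $m$. By the first hypothesis, $x\sigma$ depends only on the first row $(a,b)$ of $\sigma$. We denote it by $[a,b]$, in the manner of Manin symbols. Then
\[
[a,b]\gamma=[(a,b)\gamma],\qquad [ta,tb]=\psi(t)[a,b],\qquad [1,j]=xT^j
\]
for all $\gamma\in\SL(\Z/m\Z)$ and all units $t$. If $a$ is a unit, then $[a,b]\in X$. Otherwise $b$ is a unit, and $[a,b]=\pm[j,1]$ with $p\mid j$. For such $j$ let $\eta_j$ be the class of $[j,1]$ in $R/X$. It suffices to prove that all $\eta_j$ vanish, for then $X$ is the span of the whole orbit of $x$.

The second hypothesis reads $\sum_j\zeta^j[1,-j]=0$. Applying $J^{-1}$ gives $\sum_j\zeta^j[j,1]=0$, and so
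\begin{equation}\label{eq:relation}
\sum_{j\bmod m,\ p\mid j}\zeta^j\eta_j=0 .
\end{equation}
If $m$ is odd, this says $\eta_0=0$, and we are done.

Now let $p=2$. Note that $T$ acts on $R/X$. For even $j$ we have $j(j+2)\equiv0\bmod8$, so $(j,1)T=(j,j+1)\equiv(j+1)(-j,1)$. Thus
\[
\eta_jT=\psi(j+1)\,\eta_{-j}.
\]
If $m=4$, then \eqref{eq:relation} says $\eta_0=\eta_2$, and applying $T$ gives $\eta_0=-\eta_2$. So both vanish.

If $m=8$, then $\psi(3)\psi(7)=\psi(5)=-1$ by primitivity, so $T^2$ fixes $\eta_0,\eta_4$ and negates $\eta_2,\eta_6$. Relation \eqref{eq:relation}, namely $(\eta_0-\eta_4)+\zeta^2(\eta_2-\eta_6)=0$, therefore splits into $\eta_0=\eta_4$ and $\eta_2=\eta_6$. Applying $T$ gives $\eta_0=-\eta_4$ and $\eta_6=-\eta_2$. So all four vanish.
\end{proof}

\begin{prop}\label{prop:stable}
If $x$ is a plus vector, then the span $X$ of its components $x_r$ is stable under $G$.
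\end{prop}

\begin{proof}
The group $G$ is the direct product of the groups $G_p=\SL(\Z/D_p\Z)$ for $p\mid D$, so we need only prove stability under each $G_p$. Put $m=D_p$, and choose $t\in\Z$ with $t\equiv1\bmod m$ and $t\equiv0\bmod D/m$. Then $T_p:=T^t$ is the matrix $\sm{1&1\\0&1}$ of $G_p$, and $T^{1-t}$ commutes with $G_p$.

We have $x_rT_p=\xi^rx_r$, where $\xi=\epx{t/D}$ is a primitive $m$-th root of unity. For $n$ as in Lemma~\ref{lm:missing},
\[
\sum_{j\bmod m}\xi^{nj}\,xT_p^{-j}=m\sum_{r\equiv n\bmod m}x_r=0 .
\]
So Lemma~\ref{lm:local} applies with $\psi=\chi_p$ and $\zeta=\xi^n$, and the span $X_p$ of the $xT_p^j$ is stable under $G_p$. Hence so is $X=\sum_jX_pT^{(1-t)j}$.
\end{proof}

\section{Hermitian Maa\ss\ lift}\label{sec:lift}

We can now prove the main theorem of \cite{Vu}.

\begin{thm}\label{thm:main}
Let $(D,N)=1$. For $g\in\Plus$ and $u\in[\DK]$, put
\[
g_u(\tau):=\chi(N)\,\frac{-i\sqrt D}{a_D(-D|u|^2)}
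\sum_{\substack{\ell\ge0\\ \ell\equiv-D|u|^2\bmod D}}a_\ell(g)\,\epx{\frac{\ell\tau}D}.
\]
Then $\phi_g:=\sum_ug_u\theta_u$ belongs to $\Jac$, and the injection of Proposition~\ref{prop:injection} sends it to $g$. Consequently that injection is an isomorphism $\Jac\cong\Plus$.
\end{thm}

\begin{proof}
Let $h(\tau):=g(\tau/D)$. We saw in section~\ref{sec:jacobi} that $s\in E$ and $h\in V$ both satisfy \eqref{eq:borel}. Their components are
\[
s_r=\sum_{-D|u|^2\equiv r\bmod D}\ee_u,\qquad
h_r=\sum_{\ell\equiv r\bmod D}a_\ell(g)\,\epx{\frac{\ell\tau}D},
\]
and both vanish when $a_D(r)=0$. Thus $(s,h)$ is a plus vector in $E\oplus V$. By Proposition~\ref{prop:stable}, the span $X$ of the pairs $(s_r,h_r)$ with $a_D(r)\ne0$ is stable under $G$.

These $s_r$ are non-zero and mutually orthogonal. If $E'\subset E$ denotes their span, then $X$ is the graph of the linear map
\[
L:E'\to V,\qquad s_r\mapsto h_r .
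\]
The stability of the graph means precisely that $E'$ is a $G$-submodule and that $L$ is $G$-linear. Because $E$ is unitary, the orthogonal projection $\pi:E\to E'$ is then $G$-linear too. For $r\equiv-D|u|^2$ we have $\pi(\ee_u)=s_r/a_D(r)$, and therefore
\[
g_u=-i\sqrt D\,\chi(N)\,\frac{h_r}{a_D(r)}=-i\sqrt D\,\chi(N)\,L(\pi(\ee_u)).
\]
So $\ee_u\mapsto g_u$ is a $G$-linear map $E\to V$.

The $g_u$ have the shape \eqref{eq:decomp}, with $\alpha(\ell)=-i\sqrt D\,\chi(N)\,a_\ell(g)/a_D(\ell)$ for $a_D(\ell)\neq0$. Hence $\phi_g\in\Jac$ by Lemma~\ref{lm:criterion}, and by \eqref{eq:coeff} its image is $g$.
\end{proof}

\begin{remark}
The map $g\mapsto\phi_g$ is the first arrow of \eqref{eq:chain}. As in \cite{Vu}, the Maa\ss\ lift of level $N$ is obtained by following it with the isomorphism from $\Jac$ onto the Maa\ss\ space given in \cite{BK}, Theorem 2.8. That paper has a standing assumption that $K$ has class number one; nothing proved above depends on the class number or on that theorem.
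\end{remark}

\end{document}
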